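\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\II}{I}
\DeclareMathOperator{\AHI}{AHI}
\DeclareMathOperator{\KHI}{KHI}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\newcommand{\In}{\II^\natural}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bfi}{\mathbf{i}}
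\newcommand{\bfj}{\mathbf{j}}
\newcommand{\bfk}{\mathbf{k}}

\title[A short proof of the Xie--Zhang theorem]
{A short proof of the Xie--Zhang theorem on meridian-traceless
$\SU(2)$--representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xie and Zhang proved that the unknot and the connected sums of Hopf links are
the only links in $S^3$ whose groups have no irreducible meridian-traceless
representation in $\SU(2)$. We give a short proof, in which a lemma on crossing
changes replaces their case analysis. The argument also classifies the links
whose singular instanton homology has minimal rank, and so confirms their
conjecture on the link L8n8.
\end{abstract}

\maketitle

\section{Introduction}

Instanton Floer homology is one of the main tools for finding non-abelian
representations of $3$--manifold groups. It underlies the proof of Property P
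\cite{KM:P} and the existence of irreducible $\SL(2,\bC)$--representations for
integer homology spheres other than $S^3$ \cite{Zentner}. For link complements,
the theory is best adapted to the $\SU(2)$--representations that send every
meridian to a matrix of trace zero. These are called \emph{meridian-traceless}.
A representation in $\SU(2)$ is \emph{irreducible} when its image is not abelian.

\begin{Question}
Which link groups have an irreducible meridian-traceless representation in
$\SU(2)$?
\end{Question}

Kronheimer and Mrowka showed that the group of every non-trivial knot has one
\cite[Corollary 7.17]{KM:suture}. Xie and Zhang gave the complete answer.

\begin{Theorem}[{\cite[Theorem 1.5]{XZ}}]\label{thm_main}
For a link $L\subset S^3$, the following are equivalent:
\begin{enumerate}
\item every meridian-traceless representation $\pi_1(S^3-L)\to\SU(2)$ has
abelian image;
\item $L$ is the unknot, the Hopf link, or a connected sum of Hopf links.
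\end{enumerate}
\end{Theorem}

The purpose of this paper is to give a short proof of Theorem \ref{thm_main}.
We deduce it from a classification result for the reduced singular instanton
homology $\In$ of \cite{KM:unknot}, which was left open in \cite{XZ}.
Forests of unknots are recalled in Definition \ref{def_forest}.

\begin{Theorem}\label{thm_minimal}
An $n$--component link $L$ satisfies $\dim\In(L,p;\bC)=2^{n-1}$ for all $p\in L$
if and only if it is a forest of unknots.
\end{Theorem}

The link L8n8 is a closed chain of four unknots, so we obtain the following
statement, which is \cite[Conjecture 5.3]{XZ}.

\begin{Corollary}
If $L$ is the link \textup{L8n8}, then $\dim\In(L,p;\bC)>8$ for some $p\in L$.
\end{Corollary}

The first half of our proof follows the plan of Xie and Zhang
\cite{XZ,XZ:forest}, with shorter arguments. Condition (1) forces $\In$ to have
minimal rank. This property passes to sublinks, bounds the linking numbers, and
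produces spanning disks. It then remains to show that the components of $L$
cannot be linked in a cycle.

This last problem takes up most of \cite{XZ}. There, a cyclic link of minimal
rank is first determined up to isotopy, using Seifert surfaces of sublinks and
several sections of \cite{XZ:forest}. The candidates are then excluded by
calculation, except for L8n8. Getting around L8n8 requires a second isotopy
classification, for a six-component link, and a theorem in graph theory. Two of
the calculations are done by computer.

We need none of these steps. If a cyclic link has minimal rank, then so does the
open chain obtained from it by undoing one clasp. Comparing the skein exact
triangles of these two links shows that the resolutions of the changed crossing
have minimal rank too (Proposition \ref{prop_crossing}). The resolutions are
shorter cycles, so induction excludes all lengths at once.

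The comparison rests on the fact that a band move on the marked component,
followed by its reverse, induces zero. This is an instance of the neck-cutting
relation, familiar from Khovanov homology \cite{BN}; for related formulas in
instanton homology in characteristic two, see \cite{KM:BN}. The idea of studying
a crossing change through the saddle maps in both directions appears in the work
of Batson and Seed \cite{BS}.

Section \ref{sec_main} reduces both theorems to six propositions. Three are
proved in Section \ref{sec_instanton}, two in Section \ref{sec_top}, and the one
about cycles in Section \ref{sec_cycles}. No result of \cite{XZ} is assumed.
From \cite{XZ:forest} we use only the general facts in its Sections 2 and 3.

\section{The main result}\label{sec_main}

Links are non-empty, $|L|$ is the number of components of $L$, and $\sqcup$
denotes split union. Floer homology has coefficients in $\bC$ unless a local
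system is displayed. Lemma \ref{lem_euler} will show that
$\dim\In(L,p)\ge 2^{|L|-1}$ for every base point $p\in L$.

\begin{Definition}
The pair $(L,p)$ is \emph{minimal} if $\dim\In(L,p)=2^{|L|-1}$. The link $L$
\emph{has minimal $\In$} if $(L,p)$ is minimal for every $p\in L$.
\end{Definition}

\begin{Definition}\label{def_forest}
A component $K$ of $L$ is a \emph{leaf} if it bounds an embedded disk that meets
$L-K$ transversely in at most one point. A \emph{forest of unknots} is a link
built from the unknot by adding leaves one at a time.
\end{Definition}

Adding a leaf means taking either a split union with the unknot or a connected
sum with the Hopf link, so this agrees with the terminology of \cite{BS}.
The \emph{linking graph} of $L$ has a vertex for each component, and an edge for
each pair of components with non-zero linking number.

The first three propositions are proved in Section \ref{sec_instanton}.

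\begin{Proposition}\label{prop_abelian}
If every meridian-traceless $\SU(2)$--representation of $\pi_1(S^3-L)$ has
abelian image, then $L$ has minimal $\In$.
\end{Proposition}

\begin{Proposition}\label{prop_leaf}
If $K$ is a leaf of $L$ and $L-K$ has minimal $\In$, then $L$ has minimal $\In$.
\end{Proposition}

\begin{Proposition}\label{prop_sublink}
If $(L,p)$ is minimal and $L'$ is a sublink containing $p$, then $(L',p)$ is
minimal. In particular, having minimal $\In$ passes to sublinks.
\end{Proposition}

The next two are proved in Section \ref{sec_top}.

\begin{Proposition}\label{prop_disk}
If $(L,p)$ is minimal, then the component $K$ containing $p$ bounds an embedded
disk that meets every other component $K'$ transversely in exactly
$|\lk(K,K')|$ points.
\end{Proposition}

\begin{Proposition}\label{prop_lk}
Let $L=K\cup K'$, where $K$ and $K'$ are unknots. If $(L,p)$ is minimal for some
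$p$, then $|\lk(K,K')|\le 1$.
\end{Proposition}

Call a link \emph{cyclic} if its linking graph is a cycle of length at least $3$
and its non-zero linking numbers are all $\pm1$. Section \ref{sec_cycles} proves
the last proposition.

\begin{Proposition}\label{prop_cycle}
Let $K$ be a component of a cyclic link $L$, and let $p\in K$. If $L-K$ has
minimal $\In$, then $(L,p)$ is not minimal.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm_minimal}]
The unknot has minimal $\In$, hence so does every forest of unknots by
Proposition \ref{prop_leaf}.

Conversely, let $L$ have minimal $\In$. By Proposition \ref{prop_sublink}, so do
its sublinks. By Propositions \ref{prop_disk} and \ref{prop_lk}, its components
are unknots and its linking numbers lie in $\{0,\pm1\}$. If the linking graph
contained a cycle, a shortest one would give a cyclic sublink, contrary to
Proposition \ref{prop_cycle}. So the graph has a vertex $K$ of degree at most
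one, and $K$ is a leaf by Proposition \ref{prop_disk}. Either $L=K$, or $L-K$ is
a forest of unknots by induction on $|L|$. In both cases $L$ is a forest of
unknots.
\end{proof}

We identify $\SU(2)$ with the unit quaternions. The traceless elements form the
unit sphere $S^2$ in the span of $\bfi,\bfj,\bfk$, and two of them commute
exactly when they agree up to sign.

\begin{proof}[Proof of Theorem \ref{thm_main}]
The unknot and the Hopf link satisfy (1), since their groups are abelian. The
group of $L_1\#L_2$ is generated by the groups of $L_1$ and $L_2$, which share a
meridian $\mu$. If both summands satisfy (1), then a meridian-traceless
representation $\rho$ sends all their meridians to $\pm\rho(\mu)$, so $L_1\#L_2$
satisfies (1). Thus (2) implies (1).

Now assume (1). By Proposition \ref{prop_abelian} and Theorem \ref{thm_minimal},
$L$ is a forest of unknots. It is not split: otherwise we could send the
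meridians on one side of a splitting sphere to $\bfi$ and those on the other
side to $\bfj$. A split link remains split when a leaf is added. So every step in
the construction of $L$ is a connected sum with the Hopf link, and (2) holds.
\end{proof}

\section{Singular instanton Floer homology}\label{sec_instanton}

\subsection{Background}
An \emph{earring} at $p\in L$ is a small meridian $m$ of $L$ at $p$, together
with a short arc $\omega$ from $m$ to $p$. Kronheimer and Mrowka
\cite[Section 4.3]{KM:unknot} define $\In(L,p)$ as the singular instanton
homology $\II(S^3,L\cup m,\omega)$. By a \emph{cobordism} from $(L,p)$ to
$(L',p)$ we mean a link cobordism $S\subset[0,1]\times S^3$, possibly
non-orientable, which is a product near $p$. It induces a map $\In(S)$. Up to
sign, this map is invariant under isotopy and compatible with composition. Signs
will play no role. We use the following standard facts.

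\smallskip
\noindent\textbf{(I1) Parity} \cite[Section 4.5]{KM:unknot}.
The groups $\In(L,p)$ have an absolute $\bZ/2$--grading. The unknot has homology
$\bC$ in even degree, and a cobordism $S$ from $L$ to $L'$ induces a map of
degree $\chi(S)+|L|+|L'|$ modulo $2$.

\smallskip
\noindent\textbf{(I2) Skein triangle} \cite[Section 6]{KM:unknot}.
If $L_0$ and $L_1$ are the two resolutions of a crossing of $L$ away from $p$,
there is an exact triangle
\[
\cdots\to\In(L,p)\to\In(L_1,p)\to\In(L_0,p)\to\In(L,p)\to\cdots
\]
whose maps are induced by the standard saddle cobordisms. Changing the crossing
exchanges the roles of $L_0$ and $L_1$, and reverses the saddle between them.

\smallskip
\noindent\textbf{(I3) Handles} \cite[Section 3 and Proposition 4.6]{Xie:earring}.
Let $S$ be the connected sum of $[0,1]\times L$ with a standard torus, taken on
the component containing $p$. Then $\In(S)=0$. (The map is given by the Euler
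class of a plane bundle associated with a point of that component. Since
$\omega$ has one end on the component, moving the point once around it reverses
the orientation of the bundle. So the map equals its negative.)

\smallskip
\noindent\textbf{(I4) Knots}
\cite[Proposition 1.4]{KM:unknot}, \cite[Proposition 7.16]{KM:suture}.
A knot $K$ with $\dim\In(K,p)=1$ is the unknot.

\subsection{Minimal rank and parity}

One of the three links in (I2) has one more component than each of the other
two. A saddle cobordism has Euler characteristic $-1$. Hence, by (I1),
\begin{equation}\label{eqn_parity}
\text{the maps into and out of that link are even, and the third map is odd.}
\end{equation}

\begin{Lemma}\label{lem_euler}
The Euler characteristic of $\In(L,p)$ is $2^{|L|-1}$. Hence
$\dim\In(L,p)\ge2^{|L|-1}$, and $(L,p)$ is minimal if and only if the odd part
of $\In(L,p)$ vanishes.
\end{Lemma}

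\begin{proof}
By \eqref{eqn_parity}, the Euler characteristic for the link with the extra
component is the sum of those for the other two. This expresses
$\chi(\In(L,p))$ in terms of the two resolutions, by a formula that does not
depend on which strand is on top. So $\chi(\In(L,p))$ is invariant under
crossing changes, and we may take $L$ to be an unlink. The same relation,
applied to a Reidemeister I kink, shows that adding a split unknot doubles the
Euler characteristic. For the unknot it equals $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_abelian}]
Fix a diagram of $L$, with $p$ on the arc $a_0$. By the Wirtinger presentation, a
meridian-traceless representation is a choice of $x_a\in S^2$ for each arc $a$,
such that
\begin{equation}\label{eqn_wirtinger}
x_b+x_c=2\langle x_a,x_b\rangle\,x_a
\end{equation}
at each crossing with over-arc $a$ and under-arcs $b,c$. A critical point of the
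Chern--Simons functional for $\In(L,p)$ is the conjugacy class of such a solution
together with an element $y\in S^2$ anticommuting with $x_{a_0}$; here $y$ is
the holonomy around a meridian of $m$. By \cite[Lemma 3.13]{KM:YAFT}, the kernel
of the Hessian is the space of first-order deformations of these data modulo
conjugation.

The anticommuting pairs in $S^2\times S^2$ are cut out transversely by
$\langle x_{a_0},y\rangle=0$, and they form one free orbit of $\SO(3)$. We may
therefore remove the conjugation action by fixing $(x_{a_0},y)=(\bfi,\bfj)$. The
critical points become the solutions of \eqref{eqn_wirtinger} with
$x_{a_0}=\bfi$, and the kernel of the Hessian becomes the space of solutions of
the linearized equations with $\dot x_{a_0}=0$.

By hypothesis, the solutions are $x_a=\epsilon_a\bfi$, where the sign
$\epsilon_a$ is constant on each component and $\epsilon_{a_0}=1$. There are
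$2^{|L|-1}$ of them. Write a tangent vector as
$\dot x_a=\epsilon_a(s_a\bfj+s'_a\bfk)$ with $s_a,s_a'\in\bR$. The linearized
equations are
\[
s_b+s_c=2s_a,\qquad s_{a_0}=0,
\]
and the same equations for $s'$. If they had a solution $s\ne0$, then
\[
x_a=\cos(\lambda s_a)\,\bfi+\sin(\lambda s_a)\,\bfj
\]
would solve \eqref{eqn_wirtinger} and be non-abelian for small $\lambda>0$.
(These are the binary dihedral representations of \cite{Klassen}.) So all
critical points are non-degenerate, and the Floer complex can be taken to have
$2^{|L|-1}$ generators. Now apply Lemma \ref{lem_euler}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_leaf}]
The link $L$ belongs to a skein triangle whose other two links are isotopic to
$L-K$. Indeed, if $K$ is a meridian of another component, resolve one of its two
crossings; if $K$ is split, view $L$ as a resolution of a kink in $L-K$. Hence
$\dim\In(L,p)\le2\cdot2^{|L|-2}$ for every $p$, and Lemma \ref{lem_euler}
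applies.
\end{proof}

\subsection{Split unknots and sublinks}

Let $U$ be an unknot in a ball disjoint from $L$ and its earring. A standard
genus $g$ surface bounded by $U$, together with $[0,1]\times L$, can be read as
a cobordism in either direction. This gives maps
\[
\beta_g:\In(L,p)\to\In(L\sqcup U,p),\qquad
\delta_g:\In(L\sqcup U,p)\to\In(L,p).
\]

\begin{Lemma}\label{lem_split}
Both maps
\[
\In(L,p)^{\oplus2}\xrightarrow{\ (\beta_0,\beta_1)\ }\In(L\sqcup U,p)
\xrightarrow{\ (\delta_0,\delta_1)\ }\In(L,p)^{\oplus 2}
\]
are isomorphisms, and $\ker\delta_1=\im\beta_1$.
\end{Lemma}

\begin{proof}
We use the excision argument of \cite[Section 5]{KM:unknot}. Let $J$ be
$\emptyset$ or $U$. By definition $\II^\sharp(J)=\II(S^3,J\sqcup H,w)$, where $H$
is a Hopf link and $w$ is an arc joining its components; also
$\II^\sharp(\emptyset)=\bC$. Choose a tubular neighborhood of one component of
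$H$ that contains a ball around $J$, and exchange it with a tubular neighborhood
of $m$. The two boundary tori meet $w$ and $\omega$ once, so the excision theorem
\cite[Theorem 5.6]{KM:unknot} gives
\[
\In(L,p)\otimes\II^\sharp(J)\cong\In(L\sqcup J,p)\otimes\II^\sharp(\emptyset).
\]
The isomorphism is induced by a cobordism that is a product away from the tori.
It therefore commutes, up to sign, with cobordisms of $J$ inside the ball.

So it suffices to check the corresponding claims for $\II^\sharp(U)$. By
\cite[Section 8]{KM:unknot} (see also \cite[Proposition 4.1]{Xie:earring}), this
space has a basis $v_+,v_-$ with dual basis $v_+^*,v_-^*$ such that
\[
\beta_0(1)=v_+,\qquad\beta_1(1)=2v_-,\qquad\delta_0=v_-^*,\qquad\delta_1=2v_+^*.
\]
The lemma follows.
\end{proof}

The next proof is a variant of that of \cite[Proposition 3.5]{XZ}. Let
$\cR=\bC[t,t^{-1}]$. A component $K$ of $L$ with $p\notin K$ determines a local
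system $\Gamma_K$ of free rank-one $\cR$--modules, defined by the holonomy along
$K$ \cite[Section 3.9]{KM:YAFT}. The resulting Floer complexes and cobordism maps
specialize to the usual ones at $t=1$. Moreover,
$\rank_\cR\In(L,p;\Gamma_K)$ is unchanged by a homotopy of $K$ in $S^3-\omega$,
during which $K$ may cross itself and the other components
\cite[Corollary 3.3]{XZ:forest}.

\begin{proof}[Proof of Proposition \ref{prop_sublink}]
We may assume $L'=L-K$ for a single component $K$. Homotope $K$ to a split unknot
$U$. By the universal coefficient theorem,
\[
\dim\In(L,p)\ge\rank_\cR\In(L,p;\Gamma_K)=\rank_\cR\In(L'\sqcup U,p;\Gamma_U).
\]
With local coefficients, the cobordisms in Lemma \ref{lem_split} define an
endomorphism of the free module $(\In(L',p)\otimes\cR)^{\oplus2}$ that factors
through $\In(L'\sqcup U,p;\Gamma_U)$. It is invertible at $t=1$, so its
determinant is non-zero. Therefore $\dim\In(L,p)\ge2\dim\In(L',p)$, and
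Lemma \ref{lem_euler} shows that $(L',p)$ is minimal.
\end{proof}

\section{Topological properties from minimal rank}\label{sec_top}

\subsection{Seifert disks}

Suppose the component $K$ containing $p$ is an unknot. Then $J=L-K$ is a link in
the exterior $V$ of $K$, which is a solid torus. Excision identifies $\In(L,p)$
with the annular instanton homology of $J$ \cite[Section 4.3]{Xie:AHI}, naturally
with respect to cobordisms in $[0,1]\times V$. This gives a decomposition
\[
\In(L,p)\cong\bigoplus_{i\in\bZ}\AHI(J,i)
\]
into the generalized eigenspaces of an operator of even degree. Each summand is
$\bZ/2$--graded, and cobordisms in $[0,1]\times V$ preserve $i$; see
\cite[Section 4]{Xie:AHI} and \cite[Section 2]{XZ:forest}.

A \emph{meridional surface} is a connected, oriented, properly embedded surface
in $V$ whose boundary is a meridian of $V$. Equivalently, it is a Seifert surface
of $K$. By \cite[Theorem 8.2]{XZ:excision},
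\begin{equation}\label{eqn_norm}
\max\{\,i : \AHI(J,i)\ne0\,\}=\min_F\big(2g(F)+\#(F\cap J)\big),
\end{equation}
where $F$ ranges over the meridional surfaces transverse to $J$. The use of
\eqref{eqn_norm} to find disks comes from \cite{XZ:forest}, where it is combined
with local coefficients. We use Euler characteristics instead.

\begin{proof}[Proof of Proposition \ref{prop_disk}]
By Proposition \ref{prop_sublink} and (I4), $K$ is an unknot. Let $J=L-K$ and
$d=\sum_{K'}|\lk(K,K')|$, where $K'$ runs over the components of $J$. The skein
triangle at a crossing of $J$ splits into one triangle for each $i$. So, as in
the proof of Lemma \ref{lem_euler}, $\chi(\AHI(J,i))$ is invariant under crossing
changes of $J$ in $V$.

Crossing changes turn $J$ into a link that meets a meridional disk in $d$ points.
By \eqref{eqn_norm} for that link, $\chi(\AHI(J,i))=0$ for $i>d$. Since
$\In(L,p)$ has no odd part, $\AHI(J,i)=0$ for $i>d$. Now \eqref{eqn_norm} for $J$
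gives a meridional surface with $2g(F)+\#(F\cap J)\le d$. But $F$ meets each $K'$
at least $|\lk(K,K')|$ times. So $g(F)=0$ and all these bounds are attained.
\end{proof}

\subsection{Two-component links}

As in \cite{XZ}, we bound the linking number using the Alexander polynomial. The
one-variable Euler characteristic formula of Kronheimer and Mrowka is enough.
Write $\|f\|$ for the sum of the absolute values of the coefficients of $f$.

\begin{proof}[Proof of Proposition \ref{prop_lk}]
The sutured instanton homology $\KHI(L)$ is isomorphic to the singular instanton
homology of $L$ with an earring on each component
\cite[Proposition 5.1]{Xie:earring}. In the skein triangle at a crossing of the
second earring, the other two terms are both $\In(L,p)$
\cite[Section 3]{Xie:earring}. Hence $\dim\KHI(L)\le4$. For any orientation of
$L$, the graded Euler characteristic of $\KHI(L)$ is
$\pm(t^{1/2}-t^{-1/2})\Delta_L(t)$ \cite[Theorem 3.6]{KM:Alexander}. Therefore
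\begin{equation}\label{eqn_four}
\|(t^{1/2}-t^{-1/2})\Delta_L(t)\|\le4.
\end{equation}

Suppose $l=|\lk(K,K')|\ge1$, and let $D(x,y)$ be the two-variable Alexander
polynomial of $L$. Both components are unknots, so by the Torres formulas
\cite{Torres} we can normalize $D$, with exponents in $\frac{l-1}2+\bZ$, to
satisfy
\[
D(x^{-1},y^{-1})=D(x,y),\qquad
D(x,1)=D(1,x)=\frac{x^{l/2}-x^{-l/2}}{x^{1/2}-x^{-1/2}}.
\]
Then for some constant $c$, modulo terms of order at least four,
\[
D(e^u,e^v)=l+\frac{l^3-l}{24}(u^2+v^2)+c\,uv.
\]
Reversing a component changes the sign of $c$, so we may orient $L$ to have
$c\ge0$. Since $\Delta_L(t)=\pm(t^{1/2}-t^{-1/2})D(t,t)$, the polynomial in
\eqref{eqn_four} is $\pm Q(t)$, where $Q(t)=(t-2+t^{-1})D(t,t)$. We have
\begin{equation}\label{eqn_taylor}
Q(e^u)=l\,u^2+\Big(\frac{l^3}{12}+c\Big)u^4+O(u^6).
\end{equation}

The polynomial $Q\in\bZ[t,t^{-1}]$ is non-zero and symmetric, with $Q(1)=0$ and
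$\|Q\|\le4$. Hence $Q=t^r+t^{-r}-t^s-t^{-s}$ for some integers $r,s\ge0$.
Comparing with \eqref{eqn_taylor} gives $r^2-s^2=l$ and $r^4-s^4\ge l^3$. Thus
$r>s$ and
\[
r^2+s^2\ \ge\ l^2\ =\ (r-s)^2(r+s)^2\ \ge\ (r+s)^2.
\]
This forces $s=0$ and $r=1$, so $l=1$.
\end{proof}

\section{Eliminate cycles of all lengths}\label{sec_cycles}

\subsection{Resolutions of a crossing change}

\begin{Lemma}\label{lem_band}
Let $S$ be the saddle cobordism given by a band $B$ attached to $L$ away from
$p$, and let $\overline S$ be its reverse. If both ends of $B$ lie on the
component containing $p$, then $\In(\overline S)\circ\In(S)=0$.
\end{Lemma}

\begin{proof}
Write $B=[0,3]\times[0,1]$, attached along $\{0,3\}\times[0,1]$, and divide it
into the squares $B_k=[k-1,k]\times[0,1]$. We describe links as sums of
$1$--cycles modulo $2$. The links $L+\partial B_1+\partial B_2$ and
$L+\partial B_2+\partial B_3$ come from $L$ by pushing a finger along $B$ from
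one end or the other, and we identify both with $L$. Then $S$ followed by
$\overline S$ is the pair of saddle moves
\[
L+\partial B_1+\partial B_2\ \xrightarrow{\ B_3\ }\ L+\partial B\
\xrightarrow{\ B_1\ }\ L+\partial B_2+\partial B_3.
\]
Since $B_1$ and $B_3$ are disjoint, an isotopy exchanges the order of the moves:
\[
L+\partial B_1+\partial B_2\ \xrightarrow{\ B_1\ }\ L+\partial B_2\
\xrightarrow{\ B_3\ }\ L+\partial B_2+\partial B_3.
\]
The middle link is now $L\sqcup U$, with $U=\partial B_2$. Let $\phi$ and $\psi$
be the maps induced by these two moves, so that
$\In(\overline S)\circ\In(S)=\pm\psi\circ\phi$.

Capping $U$ with the disk $B_2$ turns either move into the product cobordism.
Capping it with a genus one surface therefore gives the cobordism in (I3). Hence
$\delta_1\circ\phi=0$ and $\psi\circ\beta_1=0$. By Lemma \ref{lem_split},
\[
\im\phi\subset\ker\delta_1=\im\beta_1\subset\ker\psi.\qedhere
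\]
\end{proof}

\begin{Proposition}\label{prop_crossing}
Let $L$ and $L^*$ differ by changing a crossing between two distinct components,
one of which contains $p$. Let $L_0$ and $L_1$ be the resolutions of this
crossing. If $(L,p)$ and $(L^*,p)$ are minimal, then so are $(L_0,p)$ and
$(L_1,p)$.
\end{Proposition}

\begin{proof}
We omit $p$ from the notation. The triangles for $L$ and $L^*$ contain exact
sequences
\[
\In(L_1)\xrightarrow{\ f\ }\In(L_0)\longrightarrow\In(L),\qquad
\In(L^*)\longrightarrow\In(L_0)\xrightarrow{\ g\ }\In(L_1),
\]
where $f$ and $g$ are induced by a saddle and its reverse. The two components at
the crossing are merged in $L_1$, and the merged component contains $p$. So
$g\circ f=0$ by Lemma \ref{lem_band}. The two unlabeled maps are even by
\eqref{eqn_parity}, and $\In(L)$ and $\In(L^*)$ have no odd part by
Lemma \ref{lem_euler}.

Let $z\in\In(L_0)$ have odd degree. Its image in $\In(L)$ vanishes, so
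$z\in\im f$. Then $g(z)=0$, so $z$ lies in the image of $\In(L^*)$. That image is
even, so $z=0$. By Lemma \ref{lem_euler}, $(L_0,p)$ is minimal. Exchanging $L$
and $L^*$ gives the same conclusion for $(L_1,p)$.
\end{proof}

\subsection{Shortening a cycle}

\begin{proof}[Proof of Proposition \ref{prop_cycle}]
Take a counterexample with the fewest components, and list them in cyclic order
as $K,K_1,\dots,K_n$, where $n\ge2$. Thus $p\in K$, the pair $(L,p)$ is minimal,
and $L-K$ has minimal $\In$. By Proposition \ref{prop_sublink}, the link
$L''=K_2\cup\dots\cup K_n$ has minimal $\In$ as well.

By Proposition \ref{prop_disk}, $K$ bounds a disk that meets $L-K$ in two points,
one on $K_1$ and one on $K_n$. Keeping $K$ fixed near $p$, shrink the disk within
itself until its boundary has passed the first point but not the second. This
changes one crossing between $K$ and $K_1$, and makes $K$ a leaf of the resulting
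link $L^*$. By Proposition \ref{prop_leaf}, $(L^*,p)$ is minimal.

The resolutions of this crossing are $K_+\cup L''$ and $K_-\cup L''$, where the
knots $K_\pm$ come from merging $K$ with $K_1$ and contain $p$. By
Proposition \ref{prop_crossing}, both pairs $(K_\pm\cup L'',p)$ are minimal.
Orient $L$. One resolution respects the orientation, and the other does so after
$K_1$ is reversed. So we may label and orient them to have
\[
\lk(K_\pm,K_j)=\lk(K,K_j)\pm\lk(K_1,K_j),\qquad 2\le j\le n.
\]

If $n\ge3$, this number is $\pm1$ for $j=2$ and $j=n$, and zero otherwise. Then
$K_+\cup L''$ is cyclic, and it is a counterexample with fewer components.

If $n=2$, then one of $K_\pm$ has linking number $\pm2$ with $K_2$. Both knots
are unknots by Proposition \ref{prop_disk}, so this contradicts
Proposition \ref{prop_lk}.
\end{proof}

\end{document}
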